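\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\def\endpf{\begin{flushright}$\square$\end{flushright}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Sato Grassmannian and the unconstrained CH hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We remove the constraint under which Falqui and Ortenzi placed the local Camassa--Holm hierarchy in the Sato Grassmannian. With an arbitrary second current, their flows commute, are bi--Hamiltonian, and are solved by a point $W$ of the Grassmannian together with a curve in the quotient by $W$. We classify the local expressions for the second current that give commuting flows, and extend their two-field system to Hamiltonian hierarchies in $2n-2$ fields.
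\end{abstract}

\section{Introduction}
The Noether currents of the KdV hierarchy span a point of the Sato Grassmannian, and their evolution linearizes the hierarchy \cite{FMP}. For the local Camassa--Holm (CH) hierarchy \cite{CH} the analogous currents $J^{(s)}=z^s+O(z)$, $s\ge2$, were found in \cite{CLOP} and studied in \cite{O}. The generator $h$ of the conserved densities is not in their span, so the space variable is not one of the times.

Falqui and Ortenzi \cite{FO} therefore enlarged the equations of the currents by adjoining $h$, and imposed the constraint
\begin{equation}\label{FOcon}
J^{(2)}=z^2,\qquad z^2J_+\subset J_+
\end{equation}
on the span $J_+$ of the currents. They obtained linear flows on the Grassmannian and a bi--Hamiltonian system in two fields $(m,u)$, which is the local CH hierarchy when $u=\frac12$. They left open the general conditions for the enlarged flows to commute, the other possible choices of $J^{(2)}$, and the bearing of the picture on the lack of a $\tau$ function for CH.

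The other consistent restriction they mention is the Harry Dym--KP (HD--KP) hierarchy \cite{KO,PSZ}, which is linked to KP by a reciprocal transformation \cite{OR}. Prokofev and Zabrodin \cite{PZ} have recently described its solutions by pencils of KP $\tau$ functions. Solutions of CH itself were obtained in reciprocal variables by loop group and bilinear methods \cite{S,Ma}.

In this paper we study the enlarged system with no constraint, and prove the following.
\begin{enumerate}
\item If $J^{(2)}$ is a dynamical field, the flows always commute (Theorem \ref{comm}).
\item If $J^{(2)}$ is prescribed as a local function of a free series $h$, there are, up to trivial changes, exactly two choices giving commuting flows. One is HD--KP and the other contains CH (Theorem \ref{rigid}).
\item The formal solutions correspond bijectively to pairs formed by a point $W$ of the big cell and a curve in $\CC((z^{-1}))/W$ (Theorem \ref{sato}). They are given explicitly by the zeros of a family of $\tau$ functions. The hierarchies recalled above all belong to the case in which the curve lies in a plane.
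\item The unconstrained system is bi--Hamiltonian, with local Poisson tensors (Theorem \ref{biham}). For every $n\ge2$ it has a Hamiltonian reduction in $2n-2$ fields, and $n=2$ gives the system of \cite{FO} (Theorem \ref{finite}, Proposition \ref{two}).
\end{enumerate}
We deal with the local flows only; the nonlocal half of the CH hierarchy is not considered.

\section{The geometry of the enlarged system ....}
Let $\cA$ be a commutative complex algebra with a derivation $\partial=\partial_x$, and put $J=\cA((z^{-1}))$ and $J_-=z\cA[[z^{-1}]]$. Consider two series
\[
h=\alpha z+h_0+h_1z^{-1}+\cdots,\qquad F=z^2+F_{-1}z+F_0+\cdots,
\]
with $\alpha=h_{-1}$ invertible, and let $\nabla=\partial+h$. The leading term of $\nabla^kF$ is $\alpha^kz^{k+2}$. Hence
\[
J=J_+\oplus J_-,\qquad J_+=\bigoplus_{k\ge0}\cA\,\nabla^kF .
\]
We call $\pi_\pm$ the two projections, and define the currents by $J^{(s)}=\pi_+z^s$ for $s\ge2$. In particular $J^{(2)}=F$.

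With $\nabla_s=\partial_s+J^{(s)}$, the enlarged system of \cite{FO} reads
\begin{equation}\label{enl}
\nabla J_+\subset J_+,\qquad \nabla_sh\in J_+,\qquad \nabla_sJ_+\subset J_+ .
\end{equation}
The complements of $J_-$ satisfying the first condition are exactly the spaces just constructed. Since $\partial_sh$, $\partial_sF$ and $\partial J^{(s)}$ lie in $J_-$, the other two conditions imply
\begin{equation}\label{sys}
\partial_sh=\partial J^{(s)},\qquad \partial_sF=-\pi_-\big(J^{(s)}F\big).
\end{equation}
We call (\ref{sys}) the \emph{unconstrained CH hierarchy}.

\begin{theorem}\label{comm}
Let $\cA$ be the algebra of differential polynomials in $\alpha^{-1}$ and the coefficients of $h$ and $F$, all these coefficients being independent. The evolutionary derivations defined by (\ref{sys}) satisfy (\ref{enl}) and commute.
\end{theorem}
{\bf Proof.} The first equation of (\ref{sys}) gives $[\nabla_s,\nabla]=0$ and $\nabla_sh=\nabla J^{(s)}\in J_+$. The second gives $\nabla_sF\in J_+$. Thus, for $f\in\cA$,
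\[
\nabla_s(f\nabla^kF)=(\partial_sf)\nabla^kF+f\nabla^k\nabla_sF\in J_+ ,
\]
which proves (\ref{enl}). We can now argue as in \cite{FMP,FO}. We have $\partial_sJ^{(r)}=-\pi_-(J^{(s)}J^{(r)})=\partial_rJ^{(s)}$. Therefore $[\partial_r,\partial_s]h=0$ and $[\nabla_r,\nabla_s]=[\partial_r,\partial_s]$. The latter identity puts $[\partial_r,\partial_s]F$ in $J_+\cap J_-=0$.
\endpf
So the loss of commutativity mentioned in \cite{FO} does not occur for (\ref{enl}) itself. It does occur when $F$ is prescribed and only the first equation of (\ref{sys}) is kept. To settle that case we need a Lax form.

Let $\Psi=\cD\oplus\Psi_-$ be the algebra of pseudodifferential operators over $\cA$, split into differential operators and operators of negative order. We write $P=P_++P_-$. As $\nabla$ is bijective on $J$ and raises the order in $z$ by one, $\Psi$ acts on $J$ by
\[
\Big(\sum p_k\partial^k\Big)\cdot f=\sum p_k\nabla^kf .
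\]
This action commutes with multiplication by $z$. Put $\phi=\alpha^2F$. The map $P\mapsto P\cdot\phi$ is a bijection $\Psi\to J$ taking $\cD$ to $J_+$ and $\Psi_-$ to $J_-$. We define
\[
K=\partial^{-2}+\cdots,\quad M=\alpha^{-1}\partial+\cdots\qquad\text{by}\qquad K\cdot\phi=1,\quad M\cdot\phi=z\phi .
\]
The operators $L=K^{-1}$ and $\Lambda=KML$ satisfy $L\cdot1=\phi$ and $\Lambda\cdot1=z$. One recovers $h$ from $\partial=\sum h_i\Lambda^{-i}$, and then $F=\alpha^{-2}L\cdot1$. Hence $(h,F)\mapsto(K,M)$ is an invertible change of variables. Since $z^s=KM^s\cdot\phi$,
\[
J^{(s)}=C_s\cdot\phi,\qquad C_s=(KM^s)_+=(\Lambda^sK)_+,\qquad C_2=\alpha^{-2}.
\]

\begin{prop}\label{lax}
In the variables $(K,M)$ the hierarchy (\ref{sys}) is
\begin{equation}\label{laxeq}
\partial_sM=[B_s,M],\qquad \partial_sK=-(KB_s)_-,\qquad B_s=(LC_s)_+ .
\end{equation}
The operator $B_s-(M^s)_+$ has order at most one, and
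\begin{equation}\label{Leq}
\partial_sL=-(L_-C_s)_-\,L .
\end{equation}
\end{prop}
{\bf Proof.} Assume at first only that $\partial_sh=\partial J^{(s)}$, so that $[\nabla_s,P]=\partial_sP$ for $P\in\Psi$. Define $B_s\in\Psi$ by $\nabla_s\phi=B_s\cdot\phi$. Applying $\nabla_s$ to the definitions of $M$ and $K$ gives
\begin{equation}\label{pre}
\partial_sM=[B_s,M],\qquad \partial_sK=C_s-KB_s,\qquad B_s=LC_s-L\,\partial_sK .
\end{equation}
The second equation of (\ref{sys}) says that $B_s\in\cD$. As $L\,\partial_sK\in\Psi_-$, this yields $B_s=(LC_s)_+$ and $L\,\partial_sK=(L_-C_s)_-$, whence (\ref{laxeq}) and (\ref{Leq}). Finally, $LC_s-M^s=-L(KM^s)_-$ has order at most one.
\endpf

We now determine all local choices of the second current. Let $\cA_0$ be the field of meromorphic functions of finitely many of the $h_i$, each ranging in a fixed disc. Let $\cA=\cA_0[h_i^{(k)}:i\ge-1,\ k\ge1]$. No homogeneity is assumed below, and no bound on the number of derivatives in the coefficients of $F$.

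\begin{theorem}\label{rigid}
Let $F\in z^2+J_-$ be any series with coefficients in $\cA$. The flows $\partial_sh=\partial J^{(s)}$, $s\ge2$, commute if and only if
\begin{equation}\label{clos}
F=\frac{h_x+h^2+b_1h+b_0}{h_{-1}^2},\qquad b_0,b_1\in\CC .
\end{equation}
\end{theorem}
{\bf Proof.} Formula (\ref{clos}) means $L=\partial^2+b_1\partial+b_0$. By (\ref{Leq}) this condition is preserved by the flows of Theorem \ref{comm}, which proves sufficiency.

Suppose conversely that the flows commute. Grade $\cA$ by the number of $x$-derivatives; each $\partial_s$ raises the degree by at least one. For $P\in\Psi$ let $P^{[r]}(p)$ be the part of degree $r$ of its symbol, with $p$ standing for $\partial$. Put $\ell=L^{[0]}$ and $\zeta=\Lambda^{[0]}$. Then $\zeta(p)$ is the series inverse to $p=h(z)$, and we set
\[
c_s=C_s^{[0]}=(\zeta^s/\ell)_+,\qquad q_s=\alpha^2c_s,\qquad
w_s=\partial_pq_3\,\partial_xq_s-\partial_xq_3\,\partial_pq_s .
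\]

\emph{Step 1: the obstruction.} Let $B_s$ be as in (\ref{pre}), and put $E_s=(B_s)_-$ and $E=E_2$. Since $\partial$ is injective in positive degree, commutativity gives $\partial_rJ^{(s)}=\partial_sJ^{(r)}$. Equivalently, $\partial_rC_s+C_sB_r=\partial_sC_r+C_rB_s$, and so $(C_sE_r)_-=(C_rE_s)_-$. Taking $r=2$ and then $r=3$, we find
\begin{equation}\label{Es}
E_s=(\alpha^2C_sE)_-,\qquad \big([\alpha^2C_3,\alpha^2C_s]\,E\big)_-=0 .
\end{equation}
The commutator vanishes in degree zero and equals $w_s$ in degree one. Consequently
\begin{equation}\label{poly}
E^{[i]}=0\ \text{ for all } i<r\quad\Longrightarrow\quad w_sE^{[r]}\in\cA[p]\ \text{ for all } s.
\end{equation}
By (\ref{pre}), $E^{[0]}=\alpha^{-2}\ell_-$. The case $r=0$ of (\ref{poly}) thus shows that every $w_s\ell$ is a polynomial in $p$.

\emph{Step 2: $\ell$ depends on finitely many fields.} We claim that some $w_s$ is nonzero. We have $q_3=p/\alpha+\beta$ with $\beta\in\cA_0$. Write $q_s=\sum_k\gamma_{sk}q_3^k$, so that $w_s=\alpha^{-1}\sum_k(\partial\gamma_{sk})q_3^k$. With $q(z)=h(z)/\alpha+\beta$, a change of variable in the residue gives
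\[
\gamma_{sk}=\res_z z^sg_k(z),\qquad g_k(z)=\frac{\alpha^2\,\partial_zq(z)}{\ell(h(z))\,q(z)^{k+1}}=O(z^{-3}).
\]
If all $w_s$ vanished, the series $g_0$ and $g_1$ would have constant coefficients, and so would $q(z)=g_0/g_1$. But the coefficient of $z^{-1}$ in $q(z)$ is $h_1/\alpha$. This proves the claim. Hence $\ell$ is a ratio of two polynomials, and it involves only the $h_i$ with $i\le\nu$, for some $\nu\ge0$.

\emph{Step 3: $E=0$.} For $j>\nu$,
\[
\frac{\partial}{\partial h_j}\,\frac{\zeta^s}{\ell}=-\frac{s\,\zeta^{s-1-j}}{(\partial_zh)(\zeta)\,\ell},
\]
which has order $s-3-j$ in $p$. Thus $q_3$ involves no $h_j$ with $j>\nu$, and for $s>\nu+3$,
\begin{equation}\label{top}
\frac{\partial c_s}{\partial h_j}=0\quad(j>s-3),\qquad
\frac{\partial c_s}{\partial h_{s-3}}=-\frac{s}{\alpha^3},\qquad
\frac{\partial w_s}{\partial h^{(1)}_{s-3}}=-\frac{s}{\alpha^2}.
\end{equation}
Suppose that $E\neq0$, and let $E^{[r]}$ be its lowest nonzero part. By (\ref{poly}) and Step 2 it is a ratio of polynomials, so it involves finitely many fields. Differentiate the polynomial $w_sE^{[r]}$ with respect to $h^{(1)}_{s-3}$, for $s$ large. By (\ref{top}), $E^{[r]}$ is itself a polynomial in $p$. This is impossible, since it contains only negative powers. So $E=0$. By (\ref{Es}) all the $B_s$ are differential, and (\ref{Leq}) holds. Moreover $\ell_-=0$.

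\emph{Step 4: $L$ has constant coefficients.} Suppose not. If $\ell$ has a nonconstant coefficient, put $r=0$ and $\rho=\ell-p^2$. Otherwise let $r\ge1$ be minimal with $\rho=L^{[r]}\ne0$. In both cases $\partial_sL$ has no terms of degree $\le r$. The part of degree $r$ of (\ref{Leq}) for $s=2$ then gives $L_-^{[r]}=0$, so $\rho$ is a polynomial of degree at most one in $p$.

Let $D_s$ be the evolutionary derivation $D_sh=\partial[(c_s\ell)(h)]$, which is the lowest part of $\partial_s$. In degree $r+1$, equation (\ref{Leq}) reads
\[
D_s\rho=-(e\,c_s)_-\,\ell,\qquad e=L_-^{[r+1]} .
\]
In particular $e\ell=-\alpha^2D_2\rho$. Therefore $D_s\rho$ is the remainder of $q_sD_2\rho$ on division by $\ell$. By (\ref{top}), for large $s$ it involves no $h_j^{(i)}$ with $j>s-3$.

On the other hand, for large $s$ and $j>s-3$,
\[
\frac{\partial}{\partial h_j}\,(c_s\ell)(h)=z^{-j}\,\partial_p(c_s\ell)(h)=\frac s\alpha\, z^{s-1-j}+\cdots .
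\]
Thus the field of highest index in $D_sh_k$ is $h_{k+s-1}$, and its derivatives occur only in the term $s\alpha^{-1}h^{(1)}_{k+s-1}$. Choose first $k$ and then $i$ maximal with $\partial\rho/\partial h_k^{(i)}\ne0$. Then
\[
\frac{\partial(D_s\rho)}{\partial h^{(i+1)}_{k+s-1}}=\frac s\alpha\,\frac{\partial\rho}{\partial h_k^{(i)}}\ne0 .
\]
Since $k+s-1\ge s-2$, this is a contradiction. Hence $L=\ell(\partial)$ is a differential operator with constant coefficients.
\endpf
{\bf Remark}. After a constant shift of $h_0$ and a complex rescaling of $x$, only $L=\partial^2$ and $L=\partial^2-1$ remain. The first is the HD--KP hierarchy in the form of \cite{PSZ}. In the second, the condition $F=z^2$ is the CH Riccati equation $h_x+h^2=mz^2+1$, with $m=\alpha^2$. The two are related by the classical Liouville change of variable $x\mapsto e^{2x}$.

\section{.... and its solution on the Sato Grassmannian}
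We now find all solutions of (\ref{sys}) with coefficients in $\cO=\CC[[x,t]]$, where $t=(t_2,t_3,\dots)$ and $\alpha(0)\ne0$. Let $H=\CC((z^{-1}))$ and $H_-=z\CC[[z^{-1}]]$. The big cell, translated by $z^2$, is
\[
\mathcal B=\{W\subset H:\ H=W\oplus H_-\}.
\]
We identify $H/W$ with $H_-$ and call $\pi_W$ the projection onto it. For a subspace $V\subset H$, let $\widehat V$ be the space of formal series in $x,t$ with coefficients in $V$. Thus $J=\cO((z^{-1}))\subset\widehat H$ and $J_-=\widehat{H}_-$.

For any solution the form $h\,dx+\sum J^{(s)}dt_s$ is closed, by the proof of Theorem \ref{comm}. So there is a unique $\theta\in J_-$, vanishing at the origin, such that $h=\partial\theta$ and $J^{(s)}=z^s+\partial_s\theta$. We put
\[
\psi=e^{\xi+\theta}\in\widehat H,\qquad \xi=\sum_{s\ge2}t_sz^s .
\]
Call a curve $\gamma\in(H/W)[[x]]$ \emph{admissible} if $\gamma(0)=1$ and the coefficient of $z$ in $\gamma'(0)$ is nonzero.

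\begin{theorem}\label{sato}
Solutions of (\ref{sys}) in $\cO$ correspond bijectively to pairs $(W,\gamma)$ with $W\in\mathcal B$ and $\gamma$ admissible. The solution attached to $(W,\gamma)$ is determined by the single equation
\begin{equation}\label{hodo}
e^{\xi(t)+\theta(x,t)}\equiv\gamma(x)\pmod{\widehat W},
\end{equation}
and for this solution
\begin{equation}\label{JW}
J_+=J\cap\psi^{-1}\widehat W .
\end{equation}
\end{theorem}
{\bf Proof.} Given a solution, let $W\in\mathcal B$ be the span of the $J^{(s)}$ at the origin. By (\ref{enl}), the space $\psi J_+$ is stable under $\partial$ and all $\partial_s$. Hence all Taylor coefficients of its elements lie in $W$. In particular $\partial_s\psi=\psi J^{(s)}\in\widehat W$, and $\gamma=\pi_W\psi$ does not depend on $t$. It is admissible, since $\gamma(0)=1$ and $\gamma'(0)=h(0)$.

Conversely, let $(W,\gamma)$ be given. The coefficient of a nonconstant monomial in $\pi_We^{\xi+\theta}$ is the corresponding coefficient of $\theta$, plus an expression in the coefficients of its proper divisors. Thus (\ref{hodo}) has exactly one solution $\theta\in J_-$ vanishing at the origin. For the same reason $f\mapsto\pi_W(\psi f)$ is a bijection of $J_-$, and so $\psi^{-1}\widehat W\cap J_-=0$.

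Define $h=\partial\theta$ and $F=z^2+\partial_2\theta$. As $h(0)=\gamma'(0)$, the field $\alpha$ is invertible. Equation (\ref{hodo}) gives $\psi F=\partial_2\psi\in\widehat W$. Differentiating in $x$ we get $J_+\subset\psi^{-1}\widehat W$, and (\ref{JW}) follows from $J=J_+\oplus J_-$. Now $z^s+\partial_s\theta=\psi^{-1}\partial_s\psi$ lies in $J_+$, so it equals $J^{(s)}$. Therefore $\partial_sh=\partial J^{(s)}$, and $\nabla_s=\psi^{-1}\circ\partial_s\circ\psi$ preserves $J_+$. This is (\ref{sys}).

The $J^{(s)}(0)$ lie in $W$, hence span it. Together with the uniqueness of $\theta$, this shows that the two constructions are mutually inverse.
\endpf
The times thus enter only through the linear motion $(e^{-\xi}W,e^{-\xi}\gamma)$. The reductions of the hierarchy become linear conditions on these data.

\begin{prop}\label{red}
Consider the solution attached to $(W,\gamma)$.
\begin{enumerate}
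\item[(a)] $L$ is a differential operator if and only if $\gamma$ lies in a two-dimensional subspace of $H/W$. In that case $L$ is independent of $t$ and $L\gamma=0$.
\item[(b)] For $n\ge2$, both $M^n$ and $KM^n$ are differential operators if and only if $z^nW\subset W$ and $\gamma$ lies in the $n$-dimensional space $z^{-n}W/W$.
\end{enumerate}
\end{prop}
{\bf Proof.} (a) If $L\in\cD$, then $\partial_sL=0$ by (\ref{Leq}), and $L\psi=\psi\phi\in\widehat W$ gives $L\gamma=0$. So $\gamma$ lies in the span of $\gamma(0)$ and $\gamma'(0)$. Conversely, an admissible plane curve has invertible Wronskian, and so is annihilated by a monic second order operator $N$. By (\ref{JW}), $N\cdot1\in J_+$. Its leading term is $\alpha^2z^2$, hence $N\cdot1=\phi$ and $N=L$.

(b) The conditions on the operators mean that $z^nJ_+\subset J_+$ and $z^n\in J_+$. By (\ref{JW}) and evaluation at the origin, they are equivalent to $z^nW\subset W$ and $z^n\psi\in\widehat W$.
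\endpf
The constraint (\ref{FOcon}) is the case $n=2$ of (b), and so a special case of (a).

Equation (\ref{hodo}) can be solved explicitly. Add a time $t_1$, and put $\bt=(t_1,t)$ and $[\epsilon]=(\epsilon,\epsilon^2/2,\epsilon^3/3,\dots)$. Let $\tau(\bt)$, with $\tau(0)=1$, be the KP $\tau$ function of the point $z^{-2}W$ of the ordinary big cell. We use the standard fact \cite{DJKM} that the adjoint Baker function annihilates this point:
\begin{equation}\label{adj}
\res_z\, z^{-2}w\;e^{-t_1z-\xi}\,\tau(\bt+[z^{-1}])=0\qquad(w\in W).
\end{equation}
Define
\begin{equation}\label{sig}
\sigma(\bt;x)=\res_z\, z^{-2}\gamma(x)\,e^{-t_1z-\xi}\,\tau(\bt+[z^{-1}]).
\end{equation}

\begin{prop}\label{tau}
The coefficient $y(x,t)$ of $z$ in $\theta$ is the unique series vanishing at the origin such that $\sigma(y,t;x)=0$. Moreover $\alpha=y_x$ and
\begin{equation}\label{psitau}
\psi=z\,e^{t_1z+\xi}\;\frac{\sigma(\bt-[z^{-1}];x)}{\tau(\bt)}\,\bigg|_{t_1=y(x,t)} .
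\end{equation}
\end{prop}
{\bf Proof.} Write $\psi=e^{yz+\xi}\chi(z)$ with $\chi\in\cO[[z^{-1}]]$. By (\ref{hodo}) and (\ref{adj}), we may replace $\gamma(x)$ by $\psi(x,t)$ in the formula for $\sigma(\bt';x)$, where $\bt'$ are independent variables. Now set $\bt=(y,t)$ and $\bt'=\bt-[\epsilon]$. Then
\[
\sigma(\bt-[\epsilon];x)=\res_z\,z^{-2}\chi(z)\sum_{k\ge0}(\epsilon z)^k\,\tau(\bt-[\epsilon]+[z^{-1}])=\epsilon\,\chi(\epsilon^{-1})\,\tau(\bt).
\]
This is (\ref{psitau}), and at $\epsilon=0$ it gives $\sigma(y,t;x)=0$. The root is unique because $\partial\sigma/\partial t_1=-1$ at the origin.
\endpf
{\bf Remarks}.\\
{\bf 1)} The function $\sigma$ is a Darboux transform of $\tau$. It is the $\tau$ function of $z^{-1}(W\oplus\CC\gamma(x))$, and $W\oplus\CC\gamma(x)$ is the span of $\psi$ and its time derivatives at fixed $x$. For KP this span supplies the denominator of Sato's formula. Here its $\tau$ function vanishes identically along every solution, which explains why that formula is unavailable for CH. Flows on zero sets of $\tau$ functions were considered in \cite{KMM}.\\
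{\bf 2)} For HD--KP we have $\gamma=1+xv$, so $\sigma$ is a pencil of $\tau$ functions, as in \cite{PZ}. For the local CH hierarchy we have $z^2W\subset W$ and $\gamma=e^xv_++e^{-x}v_-$, with $v_\pm\in z^{-2}W/W$. Then $\sigma=e^x\sigma_++e^{-x}\sigma_-$, and every formal solution with $m(0)\neq0$ has the form $e^{2x}=-\sigma_-/\sigma_+$, $m=y_x^2$, familiar from the soliton case \cite{Ma}.\\
{\bf 3)} A solution whose curve is not planar is given by $W=z^2\CC[z]$ and $\gamma=1+xz+x^2z^{-1}$. Here $\tau=1$, and
\[
x-y+x^2\big(\tfrac12y^2-t_2\big)=0,\qquad \psi=e^{yz+\xi}\,(1-x^2y+x^2z^{-1}).
\]
It satisfies Proposition \ref{red}(b) with $n=3$.

\section{Back to the CH case: Poisson pencils and finite-field reductions}
From now on the coefficients are smooth functions on $S^1$, and $\Tr P=\int\res P\,dx$ is the Adler trace \cite{D}. We first construct a pencil on a slightly larger space, and then reduce it.

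Fix $n\ge1$. Let $\cP_n$ be the space of pairs $(K,T)$ with $K\in\Psi_-\simeq\Psi/\cD$ and $T=\alpha^{-n}\partial^n+\cdots\in\Psi$. Putting $T=M^n$, we identify the phase space of (\ref{laxeq}) with
\[
\cS_n=\{(K,T)\in\cP_n:\ K=\partial^{-2}+O(\partial^{-3})\}.
\]
Write the differential of a functional as $\delta G=\Tr(Y\delta K+X\delta T)$, with $Y\in\cD$, and put $S=(YK)_-+(TX)_+$. We define two maps from covectors $(Y,X)$ to vectors $(\delta K,\delta T)$:
\begin{align}
\Pi(Y,X)&=\Big(\big((KY)_+K-KS\big)_-\,,\ \ ST-T(XT)_+\Big),\label{Pi}\\
\Pi'(Y,X)&=\Big(-(KX_+)_-\,,\ \ (YK)_-+[X_+,T]-[X,T]_+\Big).\label{Pi1}
\end{align}
For $A$ in the Lie algebra $\cD_{\le1}$ of differential operators of order at most one, let
\[
v_A=\big(-(KA)_-\,,\ [A,T]\big).
\]
The tensor $\Pi$ is of the kind attached to a Manin triple acting on a manifold, as in \cite{STS,FR,LM}. We include the verification.

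\begin{lem}\label{pois}
$\Pi$ and $\Pi'$ are compatible Poisson tensors on $\cP_n$. They are invariant under the fields $v_A$ and under conjugation of $(K,T)$ by functions.
\end{lem}
{\bf Proof.} We first work on $\Psi\times\Psi$. Give the Lie algebra $\Psi^4$ the invariant form
\[
\langle\kappa,\eta\rangle=\Tr(\kappa_1\eta_1-\kappa_2\eta_2+\kappa_3\eta_3-\kappa_4\eta_4).
\]
As a vector space it is the direct sum of the isotropic subalgebras
\[
\mathfrak a=\{(D,P,P,D'):\ D,D'\in\cD,\ P\in\Psi\},\qquad
\mathfrak b=\Psi_-\times\cD\times\Psi_-\times\Psi_- .
\]
It acts by the fields $V_\kappa=(\kappa_1K-K\kappa_2,\ \kappa_3T-T\kappa_4)$, with $[V_\kappa,V_\eta]=-V_{[\kappa,\eta]}$. We have $V_\kappa G=\langle\mu,\kappa\rangle$, where $\mu=\mu_G=(KY,YK,TX,XT)$. Split $\mu=a+b$ along $\mathfrak a\oplus\mathfrak b$; then $a=((KY)_+,S,S,(XT)_+)$. For functionals $G_i$ with data $\mu_i=a_i+b_i$, define
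\[
\{G_1,G_2\}=V_{a_1}G_2=\langle a_1,b_2\rangle .
\]

At the point $(K,T)$ we have $V_{\mu_i}=0$, and hence also $V_{[\mu_2,\mu_3]}=0$. Therefore
\[
\langle\mu_1,\mu_2\rangle=0,\qquad \langle\mu_1,[\mu_2,\mu_3]\rangle=0 .
\]
The first identity gives skew symmetry. With $a_i,b_i$ frozen at their values at the point,
\[
\{G_3,\{G_1,G_2\}\}=V_{a_3}V_{b_2}G_1+V_{a_3}V_{a_1}G_2 .
\]
Since $V_{a_2}=-V_{b_2}$ at the point, the terms of the cyclic sum in which $G_1$ is differentiated twice add up to $[V_{a_3},V_{b_2}]G_1=\langle\mu_1,[b_2,a_3]\rangle$. The cyclic sum is thus
\[
\sum_{\rm cyc}\Big(\langle a_1,[b_2,a_3]\rangle+\langle b_1,[b_2,a_3]\rangle\Big)=\langle\mu_1,[\mu_2,\mu_3]\rangle=0,
\]
because the terms with three $a$'s or three $b$'s vanish by isotropy. This is the Jacobi identity.

Now let $Y\in\cD$, and add an operator $D\in\cD$ to $K$. Then $S$ is unchanged, and $(KY)_+K-KS$ changes by
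\[
D\big((YK)_+-(TX)_+\big)+(KY)_+D+DYD\in\cD .
\]
So the bracket descends to $(\Psi/\cD)\times\Psi$. It restricts to $\cP_n$, where it equals $\Pi$, because
\[
ST-T(XT)_+=(YK)_-T-(TX)_-T+T(XT)_-
\]
has order less than $n$. The translation $T\mapsto T+\lambda$ transforms $\Pi$ into $\Pi+\lambda\Pi'$, which is therefore Poisson for all constants $\lambda$.

Finally, $\mu_{V_\kappa G}=V_\kappa\mu_G-[\kappa,\mu_G]$. Hence $V_\kappa$ preserves the bracket whenever $\mathrm{ad}\,\kappa$ preserves $\mathfrak a$ and $\mathfrak b$. Since $[\cD_{\le1},\Psi_-]\subset\Psi_-$, this applies to $\kappa=(0,A,A,A)$, which induces $v_A$, and to $\kappa=(g,g,g,g)$ for a function $g$. Both fields commute with the translation, so they preserve $\Pi'$ too.
\endpf

\begin{theorem}\label{biham}
For each $n\ge1$, reduction along the fields $v_A$ turns $\Pi$ and $\Pi'$ into compatible local Poisson tensors on $\cS_n$. With respect to them the unconstrained CH hierarchy is bi--Hamiltonian:
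\[
\partial_s=\Pi\,d\cH_s=\Pi'\,d\cH_{s+n},\qquad \cH_s=\frac ns\Tr M^s,\qquad s\ge2 .
\]
\end{theorem}
{\bf Proof.} For $K=\partial^{-2}+k\partial^{-3}+\cdots$ and $A=f\partial+g$,
\begin{equation}\label{trans}
(KA)_-=f\partial^{-1}+(g-2f_x+kf)\partial^{-2}+\cdots .
\end{equation}
So the two components of $v_A$ normal to $\cS_n$ are obtained from $(f,g)$ by a differential operator whose inverse is again differential.

Work in the formal neighbourhood of $\cS_n$, that is, with power series in the two normal coordinates and their $x$-derivatives. The maps
\[
(K,T)\mapsto\big((Ke^{-A})_-,\ e^ATe^{-A}\big),\qquad A\in\cD_{\le1},
\]
form a formal group generated by the $v_A$. By (\ref{trans}), the condition that the image lie in $\cS_n$ can be solved for $A$ order by order, and it has a unique solution vanishing on $\cS_n$. By uniqueness, the resulting retraction onto $\cS_n$ is constant on orbits. It identifies local functionals on $\cS_n$ with invariant ones on the neighbourhood. These are closed under both brackets by Lemma \ref{pois}, so we obtain a Poisson pencil on $\cS_n$.

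Explicitly, a covector on $\cS_n$ determines $Y$ modulo $\cD_{\le1}$. One fixes $Y$ by requiring that $(Y,X)$ annihilate all $v_A$, that is,
\begin{equation}\label{lift}
\big([T,X]-YK\big)_-=O(\partial^{-3}).
\end{equation}
One then applies (\ref{Pi}) or (\ref{Pi1}), and adds the unique $v_A$ that makes the result tangent to $\cS_n$. By (\ref{trans}) these operations are differential, so the reduced tensors are local.

The functional $\cH_s$ is invariant, with $Y=0$ and $X=M^{s-n}$. On $\cP_n$,
\[
\Pi\,d\cH_s=\Pi'\,d\cH_{s+n}=\big(-(K(M^s)_+)_-\,,\ [(M^s)_+,T]\big).
\]
By Proposition \ref{lax}, $A=B_s-(M^s)_+$ lies in $\cD_{\le1}$. Adding $v_A$ gives the flow (\ref{laxeq}), which is tangent to $\cS_n$.
\endpf

For $n\ge2$, let $\cR_n\subset\cS_n$ be the locus of Proposition \ref{red}(b), where $T$ and $Q=KT$ are differential. It is parametrized by two arbitrary differential operators
\[
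T=\alpha^{-n}\partial^n+\cdots,\qquad Q=\alpha^{-n}\partial^{n-2}+\cdots,
\]
that is, by $2n-1$ free fields.

Call a point of $\cR_n$ \emph{regular} if the matrix $\Gamma=(\res\partial^iK\partial^j)_{0\le i,j<n}$ is invertible. This always holds for $n=2$, and for any $n$ it holds at $Q=\partial^{n-2}$, $T=\partial^n+1$. If $P\in\cD$, then $(PK)_-=RT^{-1}$, where $R$ is the remainder of $PQ$ modulo $\cD T$. Hence $PK\in\cD$ if and only if $\res PK\partial^j=0$ for $0\le j<n$. At a regular point there is therefore a unique monic differential operator $N$ of order $n$ with
\[
NK\in\cD,
\]
and no nonzero differential operator of lower order has this property.

\begin{theorem}\label{finite}
For every $n\ge2$, $\cR_n$ is a Poisson submanifold of $(\cS_n,\Pi)$. It carries the commuting Hamiltonian flows
\begin{equation}\label{QT}
\partial_sT=[B_s,T],\qquad \partial_sQ=C_sT-QB_s,
\end{equation}
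where $C_s=(QT^{s/n-1})_+$ and $B_s=(TQ^{-1}C_s)_+$. One field decouples, leaving a hierarchy in $2n-2$ fields with a local Poisson tensor.

On the regular set, $\partial_sN=0$ for all $s$, and the coefficients of $N$ satisfy the second Gelfand--Dickey bracket, given by
\begin{equation}\label{GD}
Z\mapsto N(ZN)_+-(NZ)_+N .
\end{equation}
\end{theorem}
{\bf Proof.} At a point of $\cR_n$ we have $(YK)_-T=YQ-(YK)_+T\in\cD$. So the vector (\ref{Pi}) satisfies
\[
\delta T\in\cD,\qquad \delta(KT)\in(KY)_+Q-Q(XT)_++\cD T\subset\cD .
\]
Likewise $v_A$ satisfies $\delta T\in\cD$ and $\delta(KT)\in-QA+\cD T$. All reduced Hamiltonian fields are thus tangent to $\cR_n$. Equations (\ref{QT}) follow from (\ref{pre}).

Conjugation by a function $g$ preserves $\cR_n$, the flows and the reduced tensor. It acts by the substitution $\partial\mapsto\partial-g_x/g$, which shifts the coefficient $k$ in (\ref{trans}) by $2g_x/g$. Take as coordinates $k$ and the $2n-2$ free coefficients of the pair obtained from $(Q,T)$ by the substitution $\partial\mapsto\partial+k/2$. Conjugation then changes only $k$. Hence the coefficients of the flows and of the tensor do not depend on $k$, and both project to the other $2n-2$ fields.

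Differentiating $NK\in\cD$ and using $\partial_sK=C_s-KB_s$, we get $(\partial_sN)K\in\cD$. As $\partial_sN$ has order less than $n$, it vanishes.

Finally, let $G$ be a functional of $N$. For $\delta N=\sum p_i\partial^i$ and $U=\sum\partial^j\circ u_j$, with $0\le i,j<n$, one has $\Tr(\delta N\,KU)=\int\sum p_i\Gamma_{ij}u_j\,dx$. By regularity we can therefore write $\delta G=\Tr(Z\,\delta N)$ with $Z=-KU$. Since $\delta N\,K+N\delta K\in\cD$, this equals $\Tr(UN\delta K)$. So we may take $Y=UN$ and $X=0$. Then $YK\in\cD$, so (\ref{lift}) holds and $S=0$. The Hamiltonian field is
\begin{equation}\label{GN}
\big(-((ZN)_+K)_-\,,\ 0\big)+v_A .
\end{equation}
As $N(KA)_-\in\cD$, the induced variation of $N$ is the unique operator of order less than $n$ with $(\delta N-N(ZN)_+)K\in\cD$. The operator (\ref{GD}) has both properties.
\endpf
The frozen field $u$ of \cite{FO}, with its Virasoro bracket, is thus replaced by a frozen operator of order $n$ with its $W$-algebra bracket. By (\ref{GN}), the coefficients of $N$ commute with all invariant functionals of $T$. This pattern of two commuting $W$-algebras is known from the chiral universal centralizer \cite{A}, which suggested the form of (\ref{Pi}).

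We end by identifying the case $n=2$. Here $N=L$, $Q=m^{-1}$ and $T=N\circ m^{-1}$, with $m=\alpha^2$. After removing the decoupled field, $N=\partial^2-2u$. The relation $L\cdot1=\alpha^2F$ becomes $h_x+h^2=2u+mz^2$, and $\Lambda^2=m^{-1}(\partial^2-2u)$. These are the Riccati equation and the Lax operator of \cite{FO}.

\begin{prop}\label{two}
For $n=2$, in the coordinates $(m,u)$, the tensor of Theorem \ref{finite} is
\[
\frac12\begin{pmatrix}0&\partial m+m\partial\\[2pt] \partial m+m\partial&\ \partial u+u\partial-\frac14\partial^3\end{pmatrix},
\]
that is, one half of the tensor $P_0$ of \cite{FO}.
\end{prop}
{\bf Proof.} For $N=\partial^2+b_1\partial+b_0$ the invariant field is given by $2u=\frac14b_1^2+\frac12b_{1,x}-b_0$. At $b_1=0$, the functional $\int fu\,dx$ therefore has
\[
Z=-\tfrac12\partial^{-1}f-\tfrac14\partial^{-2}f_x+O(\partial^{-3}),
\]
so that $(ZN)_+=-\frac12f\partial+\frac14f_x$ and $(NZ)_+=-\frac12f\partial-\frac34f_x$. Formula (\ref{GD}) gives
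\[
\delta u=\tfrac12\big(fu_x+2f_xu-\tfrac14f_{xxx}\big).
\]
By (\ref{trans}), the correction in (\ref{GN}) has $A=\frac12f\partial+\cdots$. The leading coefficient of $\delta T=[A,T]$ then gives $\delta m=\frac12(fm_x+2f_xm)$. This is the second column of the matrix.

For a functional of $m$, $X$ has order $-3$, and (\ref{lift}) forces $Y$ to be a function. In (\ref{Pi}), $\delta K=-KYK$ is then already tangent to $\cS_2$, and $\delta T$ has order less than two. Hence $\delta m=0$. The remaining entry follows from skew symmetry.
\endpf
{\bf Remark}. The tensor $\Pi'$ is not tangent to $\cR_n$. For $n=2$ a second local tensor is given in \cite{FO}. For $n\ge3$ we obtain one local tensor on the finite-field system, and we do not know whether there is a second.

\end{document}
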